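# ONLINE BIN PACKING WITH UNIFORM ITEMS: THE EXACT ASYMPTOTICS OF THE OPTIMAL WASTE

Claude

*Autonomous unpublished manuscript*

Items with independent sizes, uniform on $(0,1)$, are packed online into unit bins, and their number is not known in advance. Shor proved that the best possible expected waste after $n$ items has order $\sqrt{n\ln n}$. We determine the constant: the minimum, over all online algorithms, of the upper limit of the expected waste divided by $\sqrt{n\ln n}$ is $\sqrt{2/3}\,\pi^{-3/4}=0.3460\ldots$. The proof uses a logarithmic change of clock, under which the problem becomes an explicitly solvable control problem for a planar martingale.

**1. Introduction.** In [12], Shor showed that no online algorithm can pack $n$ independent uniform items with expected waste $o(\sqrt{n\ln n})$ unless it is told $n$. In [13], he gave an algorithm with expected waste $O(\sqrt{n\ln n})$. By comparison, Best Fit wastes order $\sqrt n(\ln n)^{3/4}$ [9, 12], and order $\sqrt n$ is attainable when $n$ is known [4, 12]; see [10] for general size distributions with known $n$. To our knowledge, Shor's bounds, which agree only up to constant factors, have remained the best available. We close this gap. The main result, Theorem 3.1, gives a lower bound for all online algorithms and one algorithm that attains it.

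The closest results with sharp constants concern offline random matching in the plane. For the problem of Ajtai, Komlós and Tusnády [1], the constant was found for quadratic cost in [2]. Armegioiu, Goldman, Grotto and Trevisan [3] recently treated all finite powers, by means of a martingale problem across scales and a parabolic Monge–Ampère flow. An equation of the same type appears below. Superadditivity across scales, which underlies our lower bound, is used for a related variational problem in [11]; see [7] for the application to min-max matching.

These results do not determine the constant for online bin packing. Decisions here cannot depend on future items, sizes can be rounded in only one direction, and a bin may hold more than two items. The main difficulty is to impose the one-sided constraint at every scale, without anticipating the future and without losing a constant factor. We do so by following conditional expectations of the future state, which are martingales in real time, on a logarithmic clock.

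Two classical devices from bin packing are also used: dual feasible functions, and the splitting of a decreasing density into symmetric pieces (see [8]). The Gaussian isoperimetric profile enters through its differential equation, as it does in [5]. We make no claim about the running time of our algorithm.

Section 2 describes the model and the limiting control problem. Section 3 states the main result and proves it, apart from a finite horizon upper bound, Theorem 3.6. That theorem is proved in Section 4, using a packing lemma from Section 5.

We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable. Inequalities between symmetric matrices are in the sense of quadratic forms. The constants $C$ and $C_r$ may change from line to line and never depend on the horizon $N$. We use three standard inequalities. First, if $d_i$ are martingale differences with $\sum_i\mathbb E(|d_i|^2\mid\mathcal F_{i-1})\le v^2$ and $|d_i|\le b$ a.s., then [6]
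$$\Big\|\sum_i d_i\Big\|_r\le C_r(v+b),\qquad r\ge2.\tag{1.1}$$
Second, if $F$ is a random Lipschitz function on a rectangle $Q$ with sides at most $d$, then Morrey's inequality and Fubini's theorem give
$$\|\operatorname{osc}_QF\|_r\le C_r\,d\,\operatorname*{ess\,sup}_{v\in Q}\|\nabla F(v)\|_r,\qquad r>2.\tag{1.2}$$
Third, partial sums $S_k$ of independent symmetric vectors in a normed space satisfy Lévy's inequality, $\mathbb P(\max_{k\le n}\|S_k\|>a)\le2\mathbb P(\|S_n\|>a)$.

**2. The packing model and the control problem.**

*Online algorithms.* Let $X_1,X_2,\ldots$ be independent and uniform on $(0,1)$. Let $\mathcal F_i$ be generated by $X_1,\ldots,X_i$ and an independent random seed. An *online algorithm* assigns item $i$ permanently to a bin, in an $\mathcal F_i$-measurable way, so that the sizes in each bin sum to at most one. Its *waste* $W_n$ is the number of nonempty bins after $n$ items, minus $X_1+\cdots+X_n$.

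Item $i$ is *small* if $X_i\le1/2$ and *large* otherwise. Its *sign* $e_i$ is $+1$ if it is small and $-1$ if it is large. Its *position* is $x_i=\min(X_i,1-X_i)$. The sign is symmetric and independent of the position, which is uniform on $(0,1/2)$. A small item at $x$ fits with a large item at $y$ exactly when $x\le y$. Given a horizon $N$, we put
$$L=\ln N,\qquad t_i=i/N.$$

*The formal limit.* This paragraph is motivation and is not used in the proofs. Rounding small items upward creates a flux $U\ge0$. If $Z$ is the signed density of unpaired items, then $\partial_tZ+\partial_xU$ is approximately white noise, and one pays for both $Z$ and $U$. The conditional expectation of $(Z,U)(t,x)$, given the past up to time $t-\tau$, is a martingale. Its natural clock is $s=1+2L^{-1}\ln\tau$, which runs from $1$ down to $0$ as $\tau$ decreases from $1$ to $N^{-1/2}$. On this clock the algorithm may choose the covariance of the normalized martingale, provided that the determinant is at least $(2\pi)^{-2}$. The function $V$ below, with $\lambda=\kappa$, solves the Bellman equation of this problem, and $G$ solves the dual equation.

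*Two value functions.* Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Set
$$\mathcal I(p)=\varphi(\Phi^{-1}(p)),\qquad \mathcal I(0)=\mathcal I(1)=0,\qquad \kappa=\frac1{\sqrt2\,\pi}.$$
Then $\mathcal I'=-\Phi^{-1}$ and $\mathcal I\mathcal I''=-1$. Define
$$G(p,q,s)=2\sqrt{\kappa\,s\,q\,\mathcal I(p)},\qquad p\in[0,1],\quad q,s\ge0.$$
In the interior, its Hessian in $(p,q)$ satisfies
$$-D^2G=\frac G4\Big[2\Big(\frac{dp}{\mathcal I}\Big)^2+\Big(\frac{dq}q-\frac{\mathcal I'\,dp}{\mathcal I}\Big)^2\Big].$$
Hence $G$ is concave in $(p,q)$. It is also concave in $s$, and
$$\partial_sG=\frac{2\kappa q\mathcal I}{G}=\frac1{2\pi\sqrt{\det D^2G}}.\tag{2.1}$$

Next fix $\lambda>0$. For $z\in\mathbb R$ and $u,s>0$, put $w=\lambda s/u$ and
$$V(z,u,s)=\mathbb E(z+w\mathcal N)^+=z\Phi(z/w)+w\varphi(z/w),$$
where $\mathcal N$ is standard normal. Then $V\ge z^+$, and $V$ is convex and nondecreasing in $s$. Its Hessian in $(z,u)$ is the positive form
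$$D^2V=\varphi(z/w)\Big[\frac1w\Big(dz+z\frac{du}u\Big)^2+2w\Big(\frac{du}u\Big)^2\Big].$$
Define
$$\Sigma(z,u,s)=\frac1{2s}\begin{pmatrix}z^2+2w^2&-zu\\-zu&u^2\end{pmatrix}.$$
Substitution gives
$$\det\Sigma=\lambda^2/2,\qquad \tfrac12\operatorname{tr}(\Sigma D^2V)=\frac ws\varphi(z/w)=\partial_sV.\tag{2.2}$$

Finally, since $\int_0^{1/2}\sqrt{\mathcal I}=\int_{-\infty}^0\varphi^{3/2}$,
$$c_*:=2\sqrt{2\kappa}\int_0^{1/2}\sqrt{\mathcal I(x)}\,dx=\sqrt{\tfrac23}\;\pi^{-3/4}.\tag{2.3}$$

**3. Main result and proofs.**

THEOREM 3.1. (A) *For every $c<c_*$ there is $R<\infty$ such that, for all sufficiently large $N$, every online algorithm satisfies*
$$\max_{N/R\le n\le N}\frac{\mathbb EW_n}{\sqrt{n\ln n}}>c.$$

(B) *There is an online algorithm with $\mathbb EW_n\le(c_*+o(1))\sqrt{n\ln n}$ as $n\to\infty$.*

COROLLARY 3.2. *Over randomized online algorithms, and also over deterministic ones,*
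$$\min\ \limsup_{n\to\infty}\frac{\mathbb EW_n}{\sqrt{n\ln n}}=\sqrt{\tfrac23}\;\pi^{-3/4}.$$

For the deterministic statement, pack the first item alone and use its binary digits as the seed. The upper limit is the appropriate quantity, because an algorithm can be tuned to a sparse sequence of horizons.

We begin with the lower bound. Fix $\varepsilon\in(0,1/10)$ and put
$$I=[2\varepsilon,\tfrac12-\varepsilon],\qquad f(x)=\min\Big\{1,\frac{(x-\varepsilon)^+}{1-2\varepsilon}\Big\}.$$
The *slack* of a nonempty bin is one minus the sum of $f$ over its items. Let $W_n'$ be the total slack. Since $f(x)+f(1-x)=1$, we have $\mathbb EW_n'=\mathbb EW_n$.

Call an item *visible* if its size exceeds $\varepsilon$. A visible item is *single* while it is the only visible item in its bin. When a second visible item enters, the two are *paired* if they are a small item at $x$ and a large item at $y\le x+\varepsilon$. Otherwise both are *lost* at that moment. Later visible items in the bin are lost on arrival.

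We define the following measures, each multiplied by $(NL)^{-1/2}$:

- $S_t^+$ and $S_t^-$ count the positions of the single small and single large items after $\lfloor Nt\rfloor$ arrivals, and $S_t=S_t^+-S_t^-$.
- $U$ is the sum of $\delta_t\otimes\mathrm{Leb}|_{[x,y]}$ over all pairs, where $t$ is the time of pairing.
- $M$ counts the times and positions at which items are lost. Its signed version $\tilde M$ weights each item by its sign.

LEMMA 3.3. *For $t\le1$,*
$$\frac{W'_{\lfloor Nt\rfloor}}{\sqrt{NL}}\ge\int_I(1-f)\,dS_t^++\int_If\,dS_t^-+U([0,t]\times I),\qquad M([0,1]\times I)\le\frac{3W_N'}{\varepsilon\sqrt{NL}}.\tag{3.1}$$
*If $\theta$ is smooth with compact support in the interior of $[0,1]\times I$, then for each $i\ge1$,*
$$\begin{aligned}&\int\theta(t_i,\cdot)\,dS_{t_{i-1}}+\frac1{\sqrt{NL}}\sum_{l\ge i}e_l\theta(t_l,x_l)\\&\qquad=\int_{\{t\ge t_i\}}\big(-\partial_t\theta\,dS_t\,dt-\partial_x\theta\,dU+\theta\,d\tilde M\big).\end{aligned}\tag{3.2}$$

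PROOF. The bin of a single item at $x$ has slack $1-f(x)$ if the item is small and $f(x)$ if it is large. A bin with $k\ge2$ visible items of total size $v$ has slack
$$\frac{1-v+(k-2)\varepsilon}{1-2\varepsilon}.$$
Thus all slacks are nonnegative, and a bin containing a pair always has slack at least $y-x$. If $k\ge3$, the slack is at least $k\varepsilon/3$. If $k=2$ and the bin contains a lost item with position in $I$, then $1-v\ge\varepsilon$. This proves (3.1).

For (3.2), follow $\int\theta(t,\cdot)\,dS_t$ from just before $t_i$ until time $1$, when it vanishes. Each arrival adds $e_l\theta(t_l,x_l)$, each pairing adds $\int_x^y\partial_x\theta$, and each loss subtracts the signed value of $\theta$, all with the factor $(NL)^{-1/2}$. Invisible items have positions outside $I$ and contribute nothing. $\square$

*A hierarchy of boxes.* Fix $D\ge7$ and let $N$ be a large power of two. Choose powers of two $H_0\in[N^{-1/2},2N^{-1/2})$ and $m\in[L^D,2L^D)$. Put $H_j=m^jH_0$, and let $J$ be the largest index with $H_J\le1/L$. With
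$$\Delta=\frac2L\ln(m/L^6),$$
we have
$$J=o(L),\qquad J\Delta\le1,\qquad J\Delta\to1-6/D.\tag{3.3}$$

A *box of generation* $j\le J$ is a dyadic square $Q=(a,a+H]\times(b,b+H]\subset(0,1]\times I$ with $H=H_j$. Its *corner* is $(a,b)$, and $\mathbb E_Q$ denotes expectation given $\mathcal F_{Na}$. For $j\ge1$, it is the union of $m^2$ boxes of generation $j-1$, its *children*.

LEMMA 3.4. *Let $(A,\Gamma)$ range over a compact set of pairs with $A>0$ and $\Gamma$ a positive definite $2\times2$ matrix of determinant one. For large $N$ and every box $Q$ of side $H=H_j$, $j\ge1$, there is a random field $Y:\bar Q\to\mathbb R^2$ with the following properties. Here $Y_{Q'}$ is its value at the corner of a child $Q'$.*

(A) *Surely, $|Y|\le2L^{-2/5}$, and $|Y-Y_{Q'}|\le2L^{-2}$ on each child $Q'$.*

(B) *$Y_{Q'}$ is known at the initial time of $Q'$, $\mathbb E_QY_{Q'}=0$, and*
$$\mathbb E_Q\,Y_{Q'}Y_{Q'}^{\mathsf T}\le\frac\pi2A^2\Delta\,\Gamma+\frac CL\,\mathrm{Id}.$$

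(C) *We have*
$$\mathbb E_Q\Big[\int_Q(Y_1\,dS_t\,dt-Y_2\,dU)+\frac H2M(Q)\Big]\ge H^2\Big(A\Delta-\frac CL\Big).$$

PROOF. Put $h=H/m$, $r_0=hL^5$ and $r_1=H/L$, so that $\Delta=2L^{-1}\ln(r_1/r_0)$. Let $0\le\zeta\le1$ be smooth, supported in $[r_0,r_1]$, equal to one on $[2r_0,r_1/2]$, and such that $|\zeta'(r)|\le C/r$. For a matrix $T$ of determinant one, define
$$\psi(v)=A\int_{|Tv|}^\infty\zeta(r)\frac{dr}r,\qquad k=(-\partial_t\psi,\partial_x\psi),\qquad v=(t,x).$$
By polar coordinates and the evenness of $\psi$, we can choose $T$, depending continuously on $\Gamma$, so that
$$\int_{\{t>0\}}kk^{\mathsf T}=\frac\pi2A^2\Big(\int\zeta^2\frac{dr}r\Big)\Gamma\le\frac\pi4A^2L\Delta\,\Gamma.\tag{3.4}$$
Also $\psi(0)\ge AL\Delta/2-C$, the support of $\psi$ lies in a disc of radius $Cr_1$, and
$$|k(v)|\le\frac C{r_0+|v|},\qquad|\nabla k(v)|\le\frac C{(r_0+|v|)^2}.\tag{3.5}$$

Let $Q^\circ$ consist of the points of $Q$ whose distance from the boundary exceeds this radius. Define independent symmetric fields
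$$y_i(t,x)=(NL)^{-1/2}e_i\,\mathbf 1\{(t_i,x_i)\in Q^\circ\}\,\mathbf 1\{t\ge t_i\}\,k(t-t_i,x-x_i),$$
and let $\tilde Y=\sum_iy_i$. The covariance of $\tilde Y$ at any corner is at most
$$\frac2{NL}\sum_{l\ge0}\int kk^{\mathsf T}(l/N,x)\,dx\le\frac\pi2A^2\Delta\,\Gamma+\frac C{LNr_0}\mathrm{Id}.\tag{3.6}$$
Here (3.5) bounds the error of the Riemann sum. Since $|y_i|\le CL^{-11/2}$, (1.1) gives $\|\tilde Y_{Q'}\|_r\le C_r\sqrt{(\ln L)/L}$.

We next bound the oscillation on a child with initial time $a'$. The terms with $t_i\le a'$ have a sum whose gradient has $L^r$ norm at most $C_r/r_0$, by (1.1) and (3.5). By (1.2), its oscillation has $L^r$ norm at most $C_rL^{-5}$.

For the terms with $a'<t_i\le a'+h$, first drop the factor $\mathbf 1\{t\ge t_i\}$. Their sum has variance at most $Ch/(Lr_0)=CL^{-6}$ at each point, and it obeys the same gradient bound. Its supremum over the child therefore has $L^r$ norm at most $C_rL^{-3}$. Lévy's inequality extends this bound to the maximum over partial sums, which accounts for the dropped factor.

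Consider the norm
$$\|y\|_*=\max\Big\{L^{2/5}\sup_{\bar Q}|y|,\ L^2\max_{Q'}\sup_{\bar Q'}|y-y_{Q'}|\Big\}.$$
Each $y_i$ has norm at most one. The preceding bounds and Lévy's inequality show that some partial sum has norm greater than one with probability at most $C_rm^2L^{-r/20}$. This is at most $1/L$ for a suitable fixed $r$.

Let $\chi_i$ be the indicator that $(t_i,x_i)\in Q^\circ$ and that all partial sums before step $i$ have norm at most one. Set $Y=\sum_i\chi_iy_i$. Then $\|Y\|_*\le2$, which is (A). Stopping preserves the mean and can only decrease the covariance, so (B) follows from (3.6).

For (C), apply (3.2) to $\theta_i=(NL)^{-1/2}\chi_ie_i\psi(\cdot-t_i,\cdot-x_i)$, sum over $i$, and take $\mathbb E_Q$. The first term has mean zero, because $e_i$ is independent of $\mathcal F_{i-1}$ and $x_i$. The terms with $l>i$ have mean zero for the same reason, applied to $e_l$. With $\Theta=\sum_i\mathbf 1\{t\ge t_i\}\theta_i$, we obtain
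$$\mathbb E_Q\int_Q(Y_1\,dS_t\,dt-Y_2\,dU+\Theta\,d\tilde M)=\frac{\psi(0)}{NL}\sum_i\mathbb E_Q\chi_i.$$
The last sum is at least $2NH^2(1-C/L)$. Since $\partial_x\Theta=Y_2$ and $\Theta$ vanishes on the spatial boundary of $Q$, we have $|\Theta|\le H/2$. This proves (C). $\square$

For a box $Q$ of side $H$, and for $p\in[0,1]$ and $q\ge0$, define the nonnegative cost
$$K_Q(p,q)=\int_Q\big((1-p)\,dS_t^+\,dt+p\,dS_t^-\,dt+q\,dU\big)+H\,M(Q).$$

LEMMA 3.5. *For each $\delta>0$ there is $C_1$ such that, for large $N$, every algorithm, every box $Q$ of generation $j\le J$, and all $p,q$,*
$$H_j^{-2}\,\mathbb E_QK_Q(p,q)\ge G(p,q,j\Delta)-\delta(1+q)-C_1j/L.\tag{3.7}$$

PROOF. Since $K_Q$ is affine in $(p,q)$, the inequality extends to parameters known at the initial time of $Q$. It is trivial for $j=0$. Assume it for $j$, and let $Q$ have generation $j+1$ and side $H$.

There is nothing to prove unless $G(p,q,(j+1)\Delta)\ge\delta(1+q)$. In that case, with $s=j\Delta$, the point $(p,q,s)$ lies in a compact subset of $(0,1)\times(0,\infty)^2$ that depends only on $\delta$. Put $P=-D^2G(p,q,s)$ and apply Lemma 3.4 with
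$$A=\frac1{\pi\sqrt{\det P}},\qquad\Gamma=\sqrt{\det P}\;P^{-1}.$$

Subtract the bracket in Lemma 3.4(C) from $K_Q(p,q)$. The remainder is the cost with coefficients $1-p-Y_1$, $p+Y_1$, $q+Y_2$ and $H/2$. The first three are bounded away from zero, and $H/2\ge H_j$. Hence Lemma 3.4(A) gives
$$\mathbb E_QK_Q(p,q)\ge H^2\Big(A\Delta-\frac CL\Big)+(1-CL^{-2})\sum_{Q'}\mathbb E_QK_{Q'}\big((p,q)+Y_{Q'}\big).$$

Apply the induction hypothesis to each child and expand $G$ to second order. The linear terms have mean zero, and the remainder is $O(L^{-6/5})$. By Lemma 3.4(B),
$$H^{-2}\mathbb E_QK_Q(p,q)\ge G(p,q,s)+\Delta\Big(A-\frac\pi2A^2\sqrt{\det P}\Big)-\delta(1+q)-\frac{C_1j+C}L,$$
where $C$ does not depend on $C_1$. By (2.1), the coefficient of $\Delta$ is $\partial_sG(p,q,s)$. Concavity in $s$ completes the induction, with $C_1=C$. $\square$

The upper bound rests on the following result, which is proved in Section 4.

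THEOREM 3.6. *There are numbers $\varepsilon_N\downarrow0$ and online algorithms $\mathcal A_N$, $N\ge2$, such that under $\mathcal A_N$,*
$$\mathbb EW_n\le\big(c_*\sqrt{n/N}+\varepsilon_N\big)\sqrt{N\ln N}\qquad\text{for all }n\le N.$$

PROOF OF THEOREM 3.1. (A) Let $\omega(t)=t^{-3/2}$ and $q(t)=\omega(t)^{-1}\int_t^1\omega$. Then $\omega\sqrt q=t^{-1}\sqrt{2(1-\sqrt t)}$. By (2.3), as $a\downarrow0$,
$$\int_a^1\!\int_0^{1/2}\omega(t)\,G(x,q(t),1)\,dx\,dt=c_*\ln(1/a)+O(1).$$
Given $0<c<c_*$, we can therefore choose $a$, and then $\varepsilon$, $\delta$ and $D$, so that
$$\int_a^{1-\varepsilon}\!\!\int_I\omega(t)\big[G(f(x),q(t),1-6/D)-\delta(1+q(t))\big]\,dx\,dt>c\ln(1/a).\tag{3.8}$$

Suppose that for arbitrarily large powers of two $N$, some algorithm has $\mathbb EW_n\le c\sqrt{n\ln n}$ whenever $aN/2\le n\le N$. Integrating (3.1) against $\omega$ over $[a,1]$ gives
$$c\ln(1/a)\ge\mathbb E\int_{[a,1-\varepsilon]\times I}\omega\,\big((1-f)\,dS_t^+\,dt+f\,dS_t^-\,dt+q\,dU\big).$$
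Restrict the integral to the boxes of generation $J$ inside this rectangle. The coefficients are continuous and positive there, so freezing them at the corners changes the integral by a factor $1+o(1)$. Adding the terms $\omega H_JM(Q)$ changes its expectation by $o(1)$, by the second bound in (3.1).

Lemma 3.5 and (3.3) now show that the lower limit of the right side is at least the left side of (3.8). This is a contradiction. Rounding a general $N$ down to a power of two gives (A) with $R=4/a$.

(B) Choose $1\le d_j\uparrow\infty$ so slowly that $d_j=o(j)$ and $e^{d_j}\varepsilon_j\to0$. Put $a_0=1$ and $a_{j+1}=a_j+d_j$. Let $\vartheta$ be uniform on $(0,1)$, and set $T_j=\lceil\exp(a_j+\vartheta d_j)\rceil$ and $T_{-1}=0$. Pack the items with indices in $(T_{j-1},T_j]$ into fresh bins, using $\mathcal A_{T_j}$.

If $j\ge1$ and $T_{j-1}<n\le T_j$, then $T_j\le2e^{d_j}n$. Since the $T_j$ grow at least geometrically,
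$$\mathbb E(W_n\mid\vartheta)\le\Big(c_*+o(1)+C\sqrt{T_{j-1}/n}\Big)\sqrt{n\ln n},$$
uniformly in $\vartheta$. For each fixed $R$, the probability that some $T_l$ lies in $[n/R,n]$ tends to zero, because $d_l\to\infty$. Hence $\mathbb E\sqrt{T_{j-1}/n}\to0$, and (B) follows. $\square$

**4. Proof of Theorem 3.6.** The algorithm maintains a forecast of the future density of unpaired items and of the future flux. It corrects the forecast after each arrival, and it rounds sizes according to the current flux. Notation from Section 3 is not retained. Here $\mathcal F_i$ is generated by the first $i$ items and the random choices made for them.

*Parameters.* Fix $\varepsilon\in(0,1/10)$. The Cauchy density $\gamma_0$ satisfies $\int\gamma_0^2=\int v^2\gamma_0^2=1/(2\pi)$. By truncation and dilation, we obtain a smooth even probability density $\gamma$, supported in some interval $(-\ell,\ell)$, with
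$$\int\gamma^2=\int v^2\gamma^2=:g,\qquad\lambda:=\sqrt2\,g,\qquad|\lambda-\kappa|<\varepsilon.$$
We use $V$ and $\Sigma$ with this $\lambda$, so that $\det\Sigma=g^2$. Constants may depend on $\varepsilon$ and $\gamma$, and $N$ is always large.

Define the convex function $\Lambda(z,u)=1+|z|+u+1/u$, with $\Lambda=\infty$ for $u\le0$. Let $B=L^\beta$. The symbol $B^*$ stands for $B$ raised to an absolute power, which may change between occurrences but does not depend on $\beta$ or on any moment order $r$. Only finitely many such powers occur. We fix $\beta>0$ so small that all of them are at most $L^{1/100}$.

Let $\eta=N^{-1/3}$, and choose a power of two $K$ such that
$$\rho:=(\tfrac12-\eta)/K\in[N^{-1/2}L^{1/4},\,2N^{-1/2}L^{1/4}).$$
Put $p_k=\eta+k\rho$. *Cell* $k$ is $J_k=(p_{k-1},p_k]$, $1\le k\le K$, and $y_k$ is its midpoint. The logarithmic clock is
$$s(\tau)=\varepsilon+\frac2L\ln(1+\tau/\rho)\in[\varepsilon,1+\varepsilon],\qquad0\le\tau\le1.$$

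Let $\mu=\lambda(1+\varepsilon)$. Define $\alpha=\sqrt{2\mu\mathcal I}$ on $[\varepsilon,1/2]$, and continue it by its tangent line on $[0,\varepsilon]$. Then $\alpha$ is positive, concave and nondecreasing, and $\alpha'$ is Lipschitz. The initial forecast is
$$Y_0(t,x)=(Z_0,U_0)(t,x)=\Big(-2\alpha'(x)\sqrt{t+\varepsilon},\ \frac{\alpha(x)}{2\sqrt{t+\varepsilon}}\Big),$$
continued as a constant in $x$ on each side of $[0,1/2]$. For $0<x<1/2$,
$$\partial_tZ_0+\partial_xU_0=-\frac{\alpha'(x)}{2\sqrt{t+\varepsilon}}.\tag{4.1}$$
Finally, put $\pi_i=\sqrt{NL}\,(\sqrt{t_i+\varepsilon}-\sqrt{t_{i-1}+\varepsilon})=O(\sqrt{L/N})$.

*The packing rule.* At step $i$ we shall have an $\mathcal F_{i-1}$-measurable function $u_i$ on $[\eta,1/2]$ such that
$$\rho\le u_i\le LN^{-1/2},\qquad\operatorname{Lip}(u_i)\le CL^{-1/8}.\tag{4.2}$$
Item $i$ is handled as follows.

1. A large item with position in $J_k$ receives label $k$.
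2. A small item with size in $(p_{k-1}-u_i(p_{k-1}),\,p_k-u_i(p_k)]$ is either *removed* or given label $k$. A coin decides which. Its bias is chosen so that, given $\mathcal F_{i-1}$, the probability of falling in this interval and being removed is $\pi_i\int_{J_k}\alpha'$.
3. A labeled item joins a lone item with the same label and the opposite sign, if there is one. Otherwise it opens a bin. The two items fit because $u_i\ge\rho$.
4. Removed items are packed separately, as described in Section 5.
5. Small items above $1/2-u_i(1/2)$ are packed two to a bin. Small items below $\eta-u_i(\eta)$ are packed by Next Fit. Large items with position at most $\eta$ are packed alone.

Let $z_i(k)$ be the sum of the signs of the items labeled $k$ up to step $i$. Exactly $|z_i(k)|$ of these items are alone. We have
$$z_i(k)-z_{i-1}(k)=u_i(p_{k-1})-u_i(p_k)-\pi_i\int_{J_k}\alpha'+\xi_i(k),\tag{4.3}$$
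where $\xi_i(k)$ is a martingale difference. At most one label is given at each step. Hence, for $\mathcal F_{i-1}$-measurable vectors $v_k$,
$$\begin{gathered}\Big|\sum_k\xi_i(k)v_k\Big|\le2\max_k|v_k|,\\ \operatorname{Cov}\Big(\sum_k\xi_i(k)v_k\,\Big|\,\mathcal F_{i-1}\Big)\le2(1+CL^{-1/8})\,\rho\sum_kv_kv_k^{\mathsf T}.\end{gathered}\tag{4.4}$$

*Updating the forecast.* Suppose that $Y_{i-1}=(Z_{i-1},U_{i-1})$ is defined on $[t_{i-1},1]\times\mathbb R$. For $t\ge t_i$, write $\tau=t-t_i$ and $\sigma=\rho+\tau$. Cell $k$ is *active* at step $i$ if
$$\Lambda(Y_{i-1})\le B\quad\text{and}\quad\rho\,|\partial_x(U_{i-1}-U_0)|\le L^{-3/8}\tag{4.5}$$
throughout the cone $\{t_i\le t\le1,\ |x-y_k|\le B^5\sigma\}$.

For an active cell, define
$$\bar Y(\tau)=\frac1\sigma\int_0^\sigma Y_{i-1}\big((t_i+\tau')\wedge1,\,y_k\big)\,d\tau'.$$
Evaluate $\Sigma$ at $(\bar Y(\tau),s(\tau))$, and put
$$a(\tau)=\frac g{\Sigma_{11}},\qquad c(\tau)=\frac{\Sigma_{12}}{\Sigma_{11}},\qquad w(\tau)=\frac\rho{2\ell}+\int_0^\tau a,\qquad b(\tau)=\int_0^\tau c.\tag{4.6}$$
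The response of the cell is
$$H_{ik}(t,x)=\frac{\gamma(v)}{w(\tau)}\big(1,\ c(\tau)+a(\tau)v\big),\qquad v=\frac{x-y_k-b(\tau)}{w(\tau)}.$$
Direct differentiation shows that $H_{ik}$ has zero divergence in $(t,x)$. At $t=t_i$, its first component is a probability density supported in $J_k$. For inactive cells let $H_{ik}=0$, and set
$$Y_i=Y_{i-1}+(NL)^{-1/2}\sum_k\xi_i(k)H_{ik}\qquad\text{on }[t_i,1]\times\mathbb R.$$
For fixed $(t,x)$, the sequence $Y_i(t,x)$, $i\le Nt$, is a martingale.

For an active cell, convexity gives $\Lambda(\bar Y)\le B$, and differentiation gives $|\bar Y'|\le CB/\sigma$. Thus $C^{-1}B^{-2}\le a\le CB^2$, $|c|\le CB^4$ and $|a'|+|c'|\le B^*/\sigma$. It follows that $H_{ik}$ is supported in the cone of the cell and that
$$\sigma|H_{ik}|+\sigma^2|\nabla H_{ik}|+\sigma^3|\nabla\partial_xH_{ik}|\le B^*.\tag{4.7}$$

*Inactive cells.* Their noise is absorbed by a second, weaker control. Let $h_\nu$ range over the $K$ Schauder functions of the grid. These are the linear function rising from $0$ to $1$ on $[\eta,1/2]$, and the tents of height one on the dyadic blocks of at least two cells. Let $I_\nu$ be the support of $h_\nu$. Expand
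$$\sum_{l\le k,\ l\text{ inactive}}\xi_i(l)=\sum_\nu D_{i\nu}h_\nu(p_k),\qquad0\le k\le K.$$
Each $D_{i\nu}$ is a combination, with coefficients bounded by one, of the $\xi_i(l)$ from inactive cells in $I_\nu$.

Put $d=N^{-1/2}/L$ and $R_{0\nu}=0$. Let $v_{i\nu}$ be the point of $[-d,d]$ nearest to $R_{i-1,\nu}$, and set
$$R_{i\nu}=R_{i-1,\nu}-v_{i\nu}+D_{i\nu}.$$
The definition of the algorithm is completed by
$$u_i(x)=2\rho+\sqrt{NL}\int_{t_{i-1}}^{t_i}U_{i-1}(t,x)\,dt+\sum_\nu v_{i\nu}h_\nu(x).\tag{4.8}$$

LEMMA 4.1. *Surely, for all $i\le N$, (4.2) holds and*
$$\Lambda(Y_i)\le2B,\qquad\rho|\partial_x(U_i-U_0)|\le2L^{-3/8},\qquad|Y_i-Y_{i-1}|\le B^*L^{-3/4}.\tag{4.9}$$
*Moreover,*
$$z_i(k)=\sqrt{NL}\int_{J_k}\big(Z_i(t_i,x)-Z_0(0,x)\big)\,dx+\sum_\nu R_{i\nu}\big(h_\nu(p_k)-h_\nu(p_{k-1})\big).\tag{4.10}$$

PROOF. We argue by induction. The last sum in (4.8) is at most $CLd\le\rho$ in absolute value, and its Lipschitz constant is at most $Cd/\rho$. By (4.9) at step $i-1$, the middle term lies in $[0,2B\sqrt{L/N}]$ and has Lipschitz constant at most $CL^{-1/8}$. This gives (4.2).

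By (4.4) and (4.7), the update changes $Y$ and $\rho\,\partial_xU$ by at most $B^*(NL)^{-1/2}/\rho\le B^*L^{-3/4}$. It changes them only in cones of active cells, where (4.5) held before the update. This proves (4.9).

Finally, (4.1) remains true for every $Y_i$, because the responses have zero divergence. The right side of (4.10) therefore has the increments (4.3). Its first term receives $\xi_i(k)$ if the cell is active, and its second term does so otherwise. $\square$

LEMMA 4.2. *For $t\ge t_i$, $\sigma=\rho+t-t_i$ and $r\ge2$,*
$$\sigma\|\nabla(Y_{i-1}-Y_0)(t,x)\|_r+\sigma^2\|\nabla\partial_x(Y_{i-1}-Y_0)(t,x)\|_r\le C_rB^*L^{-1/2}.$$

PROOF. Put $\sigma_l=\rho+t-t_l$. At step $l<i$, at most $B^*\sigma_l/\rho$ cells influence $(t,x)$. By (4.4) and (4.7), the conditional variances of the increments of $\nabla Y(t,x)$ sum to at most
$$\frac{B^*}{NL}\sum_{l<i}\sigma_l^{-3}\le\frac{B^*}{L\sigma^2}.$$
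The increments are at most $B^*L^{-3/4}/\sigma$, so (1.1) applies. The second term is treated in the same way. $\square$

The next lemma identifies the covariance on the logarithmic clock. Fix $(t,x)$, and for $t_i\le t$ put $s_i=s(t-t_i)$ and $\Delta_i=s_{i-1}-s_i$. Call $i$ *central* if $L\rho\le\rho+t-t_i\le L^{-1/2}$. Then
$$\sum_i\Delta_i\le1,\qquad\sum_{i\text{ not central}}\Delta_i\le\frac{C\ln L}L.\tag{4.11}$$

LEMMA 4.3. *There are $\mathcal F_{i-1}$-measurable variables $E_i\in[0,B^*]$ such that*
$$\operatorname{Cov}(Y_i(t,x)\mid\mathcal F_{i-1})\le\Delta_i\big[\Sigma(Y_{i-1}(t,x),s_i)+E_i\,\mathrm{Id}\big].$$
*For central $i$, we have $\|E_i\|_r\le C_rB^*L^{-1/8}$.*

PROOF. Let $E_i$ be the least nonnegative number for which the inequality holds. Write $\tau=t-t_i$ and $\sigma=\rho+\tau$. Since $\Delta_i=2L^{-1}\ln(1+1/(N\sigma))$, (4.4) bounds the covariance by
$$\Delta_i(1+CL^{-1/8})\,\frac\rho\sigma\sum_k(\sigma H_{ik})(\sigma H_{ik})^{\mathsf T}(t,x).\tag{4.12}$$
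Only active cells with $|x-y_k|\le B^5\sigma$ contribute. Thus (4.7) gives $E_i\le B^*$.

Now let $i$ be central, and fix $k$ with $|x-y_k|\le B^5\sigma$. Norms involving the quantities in (4.6) are taken on the event that $k$ is active. Integrate the bound of Lemma 4.2, first in space and then in time. Since $Y_0$ is Lipschitz and $\sigma\le L^{-1/2}$, for $0\le\tau'\le\sigma$ we get
$$\big\|Y_{i-1}((t_i+\tau')\wedge1,y_k)-Y_{i-1}(t,x)\big\|_r\le C_rB^*L^{-1/2}\Big(1+\Big|\ln\frac\sigma{\rho+\tau'}\Big|\Big).$$
By averaging, the same bound holds for $\bar Y(\tau')-Y_{i-1}(t,x)$ when $\tau'\le\tau$. It also holds for $s(\tau')-s(\tau)$.

Let $a_*$ and $c_*$ be given by (4.6), with $\Sigma$ evaluated at $(Y_{i-1}(t,x),s_i)$. The functions $g/\Sigma_{11}$ and $\Sigma_{12}/\Sigma_{11}$ have Lipschitz constant $B^*$ on $\{\Lambda\le2B\}\times[\varepsilon,1+\varepsilon]$. Integrating in $\tau'$ and using $\rho/\sigma\le1/L$, we see that each of
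$$a(\tau)-a_*,\qquad c(\tau)-c_*,\qquad w(\tau)/\sigma-a_*,\qquad b(\tau)/\sigma-c_*$$
has $L^r$ norm at most $C_rB^*L^{-1/2}$. Consequently the same is true of
$$\sigma H_{ik}(t,x)-h_*\Big(\frac{x-y_k}\sigma\Big),\qquad\text{where }h_*(v)=\frac1{a_*}\gamma\Big(\frac{v-c_*}{a_*}\Big)(1,v).$$

Replace $\sigma H_{ik}$ by $h_*((x-y_k)/\sigma)$ in the contributing terms of (4.12). Then extend the sum to the whole lattice $y_1+\rho\mathbb Z$, which can only increase it. The result is a Riemann sum of mesh at most $1/L$. It is within $B^*/L$ of
$$\int h_*h_*^{\mathsf T}\,dv=\frac g{a_*}\begin{pmatrix}1&c_*\\c_*&c_*^2+a_*^2\end{pmatrix}=\Sigma(Y_{i-1}(t,x),s_i).$$
The last equality uses $\det\Sigma=g^2$. Collecting the errors proves the lemma. $\square$

LEMMA 4.4. *The following hold uniformly in all indices and points.*

(A) *$\|\Lambda(Y_i(t,x))\|_r\le C_r$ for each $r$.*

(B) *A given cell is inactive at a given step with probability at most $L^{-10}$.*

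(C) *$\mathbb EZ_n(t_n,x)^+\le V(Y_0(t_n,x),1+\varepsilon)+o(1)$.*

PROOF. (A) For an integer $r\ge2$, let $\Psi(z,u)=z^{2r}+u^{2r}+u^{-2r}$. This function is convex, and Young's inequality gives $\operatorname{tr}(\Sigma D^2\Psi)\le C_r\Psi$. Write $\Psi_i=\Psi(Y_i(t,x))$. By (4.9), the second and third derivatives of $\Psi$ are at most $C_rB^*\Psi_{i-1}$ on the segment from $Y_{i-1}(t,x)$ to $Y_i(t,x)$. Taylor's formula and Lemma 4.3 yield
$$\mathbb E(\Psi_i\mid\mathcal F_{i-1})\le\Psi_{i-1}\big[1+C_r\Delta_i(1+B^*E_i)\big].$$
For central $i$, use $\Psi_{i-1}\le C_rB^{2r}$ and a sufficiently large moment order $r'$ to obtain
$$\mathbb E[\Psi_{i-1}B^*E_i]\le\mathbb E\Psi_{i-1}+C_rB^{2r}\,\mathbb E(B^*E_i)^{r'}\le\mathbb E\Psi_{i-1}+C_r.$$
For the other $i$, use $E_i\le B^*$. Gronwall's inequality and (4.11) give $\mathbb E\Psi_i\le C_r$.

(B) Divide the cone into slabs on which $\sigma$ varies by a factor of at most two. Cover each slab by rectangles with sides at most $\sigma/L$. At most $L^4$ rectangles are needed in all. On each of them, Lemma 4.2 and (1.2) give
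$$\|\operatorname{osc}Y_{i-1}\|_r\le C_rB^*/L,\qquad\big\|\sup\rho|\partial_x(U_{i-1}-U_0)|\big\|_r\le C_rB^*L^{-1/2}.$$
If $\Lambda(Y_{i-1})\le B/2$ at one point of a rectangle and the oscillation is at most $L^{-1/2}$, then $\Lambda(Y_{i-1})\le B$ on that rectangle. Part (A), Markov's inequality with large $r$, and a union bound prove (B).

(C) Take $t=t_n$ and suppress $(t,x)$. The derivatives of $V$ of order at most three are bounded by $B^*$ on $\{\Lambda\le2B\}\times[\varepsilon,1+\varepsilon]$. By Lemma 4.3, (2.2) and convexity in $(z,u)$,
$$\mathbb E\big(V(Y_i,s_i)\mid\mathcal F_{i-1}\big)\le V(Y_{i-1},s_i)+\Delta_i\,\partial_sV(Y_{i-1},s_i)+\Delta_iB^*(E_i+L^{-3/4}).$$
By convexity in $s$, the first two terms sum to at most $V(Y_{i-1},s_{i-1})$. The expected errors sum to $o(1)$, by (4.11) and Lemma 4.3. Since $V\ge z^+$ and $s_0\le1+\varepsilon$, (C) follows. $\square$

LEMMA 4.5. *Uniformly in $n\le N$, we have $\sum_\nu\mathbb E|R_{n\nu}|=o(\sqrt N)$.*

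PROOF. By (4.4) and Lemma 4.4(B), $\mathbb ED_{i\nu}^2\le C|I_\nu|L^{-10}$. The recursion for $R$ gives $\pm R_{i\nu}\le(\pm R_{i-1,\nu}-d)^+\pm D_{i\nu}$. Iterating,
$$|R_{n\nu}|\le d+\max_{1\le l\le n}\Big(\Big|\sum_{i=n-l+1}^nD_{i\nu}\Big|-dl\Big).$$
Let $M_j$ be the largest of these absolute sums over $2^j\le l<2^{j+1}$. Doob's inequality gives
$$\mathbb E(M_j-d2^j)^+\le\frac{\mathbb EM_j^2}{4d2^j}\le\frac{C|I_\nu|L^{-10}}d.$$
There are $O(L)$ values of $j$, and $\sum_\nu|I_\nu|\le CL$. The total is at most $Kd+CL^{-8}/d=o(\sqrt N)$. $\square$

PROOF OF THEOREM 3.6. All estimates below are uniform in $n\le N$. Put $T=t_n+\varepsilon$.

The items covered by rule 5 have expected waste $O(L^2+N\eta^2)=o(\sqrt N)$.

To an item removed from the $k$th interval, assign a nominal size drawn from the density proportional to $\alpha'$ on $J_k$. This size is at least the true size and exceeds it by at most $2LN^{-1/2}$. Given the past, step $i$ produces a nominal size in $dx$ with probability $\pi_i\mathbf 1\{x>\eta\}\alpha'(x)\,dx$, which is deterministic. The density $\alpha'$ is nonincreasing, and $\sum_i\pi_i$ has order $\sqrt{NL}$. By Lemma 5.1 below, the removed items can be packed with expected waste $o(\sqrt{NL})$.

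It remains to treat the labeled items. Give an item with label $k$ the nominal size $p_k$ if it is small and $1-p_k$ if it is large. The waste in their bins equals
$$\sum_{\text{labeled items}}(\text{nominal size}-\text{true size})+\sum_k\big(z_n(k)^+-p_kz_n(k)\big).\tag{4.13}$$

Large items contribute nonpositive terms to the first sum. A small item labeled $k$ at step $i$ contributes at most $\rho+u_i(p_{k-1})$, and it occurs with conditional probability at most $(1+o(1))\rho$. Using (4.2), (4.8) and $\mathbb EU_{i-1}=U_0$, we bound the expectation of the first sum by
$$(1+o(1))\sqrt{NL}\int_0^{t_n}\!\!\int_0^{1/2}U_0\,dx\,dt+CN\rho\le\sqrt{NL}\Big(\sqrt T\int_0^{1/2}\alpha+o(1)\Big).\tag{4.14}$$

The function $z\mapsto z^+-p_kz$ is sublinear and $1$-Lipschitz. Hence (4.10) and Lemmas 4.4 and 4.5 bound the expectation of the second sum, divided by $\sqrt{NL}$, by
$$\int_0^{1/2}\big[V(Y_0(t_n,x),1+\varepsilon)-xZ_0(t_n,x)\big]\,dx+2\sqrt\varepsilon\,\alpha(1/2)+o(1).\tag{4.15}$$
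For $x\ge\varepsilon$, the scale parameter in the definition of $V$ is $w=\mu/U_0=\alpha\sqrt T/\mathcal I$, and $Z_0=-w\mathcal I'=w\Phi^{-1}(x)$. The integrand in (4.15) is therefore exactly
$$w\,\mathcal I(x)=\alpha(x)\sqrt T.$$
For $x<\varepsilon$, it is at most $|Z_0|+w=2\sqrt T(\alpha'+\mu/\alpha)$. The integral of this bound over $[0,\varepsilon]$ tends to zero with $\varepsilon$. Indeed, $\int_0^\varepsilon\alpha'\le\alpha(\varepsilon)$, and concavity gives $\alpha(x)^2\ge2\mu\mathcal I(x)\ge4\mu\mathcal I(1/2)x$.

As $\varepsilon\to0$, we have $2\int_0^{1/2}\alpha\to c_*$ by (2.3). Adding (4.14) and (4.15), we obtain
$$\limsup_{N\to\infty}\ \max_{n\le N}\Big(\frac{\mathbb EW_n}{\sqrt{NL}}-c_*\sqrt{n/N}\Big)\le\delta(\varepsilon),$$
where $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. Letting $\varepsilon$ tend to zero sufficiently slowly with $N$ proves the theorem. $\square$

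**5. Packing the removed items.** A nonincreasing size density is known to admit asymptotically perfect packing (see [8]). We prove the online form that was used above.

LEMMA 5.1. *Let $\nu$ be a fixed finite measure on $(0,1/2]$ with a nonincreasing density. Suppose that the steps $i\le N$ are independent and that step $i$ produces at most one item, whose size lies in $dx$ with probability $\pi_i\mathbf 1\{x>\eta\}\,\nu(dx)$. If $\Pi=\sum_i\pi_i\to\infty$ and $\eta\to0$, then the items can be packed online with expected waste $o(\Pi)$, uniformly over all steps.*

PROOF. We first write $\nu=\sum_{j\ge1}\nu_j$, where $\nu_j$ is carried by $(0,2^{-j}]$ and is symmetric about $2^{-j-1}$. Since $\nu$ is a mixture of Lebesgue measures on intervals $(0,a]$, it suffices to split these. If $2^{-j-1}<a\le2^{-j}$, assign $(2^{-j}-a,a]$ to $\nu_j$. Repeat with the remaining interval, whose right endpoint is less than $2^{-j-1}$.

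Give an item of size $x$ the class $j$ with probability $(d\nu_j/d\nu)(x)$. Fix an integer $j_0$ and an odd integer $m$. Items of class $j>j_0$ are packed alone, at expected cost at most $\Pi\,\nu((0,2^{-j_0}])$.

For $j\le j_0$, divide $(0,2^{-j}]$ into equal consecutive intervals $A_1,\ldots,A_m$. Pack class $j$ into slots of capacity $2^{-j}$, with $2^j$ slots to a bin. An item in $A_l$, $l<m$, joins a lone item in $A_{m-l}$ if there is one. Every other item opens a slot. By symmetry, $\nu_j(A_{m-l})=\nu_j(A_{l+1})$. The expected number of slots with only one item is therefore at most
$$\Pi\Big(\sum_{l<m}|\nu_j(A_l)-\nu_j(A_{l+1})|+\nu_j(A_m)+\nu((0,\eta])\Big)+Cm\sqrt\Pi.\tag{5.1}$$
Since $\nu_j$ has a density and translation is continuous in $L^1$, the first two terms in parentheses tend to zero as $m\to\infty$.

If class $j$ has $n_j$ items and $k_j$ slots with one item, its slots have total capacity $2^{-j-1}(n_j+k_j)$. By symmetry, the expected total size of its items differs from $2^{-j-1}\mathbb En_j$ by at most $\Pi\,\nu((0,\eta])$. The expected waste of the class is thus at most (5.1) plus $1+\Pi\,\nu((0,\eta])$.

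Sum over the classes and divide by $\Pi$. Let $\Pi\to\infty$ and $\eta\to0$, then $m\to\infty$, and finally $j_0\to\infty$. The bound tends to zero, and a diagonal choice of $m$ and $j_0$ completes the proof. $\square$
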